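\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of the bifurcation of a Dirac point\\
in a waveguide with no band gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a periodic waveguide with a Dirac point is perturbed in opposite ways on
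the two sides of an interface, a mode bifurcates from the Dirac point even if
no band gap opens. Qiu and Zhang proved this with continued Green functions,
layer potentials and Gohberg--Sigal theory. They showed that the mode is either
resonant, or exponentially localized with an embedded eigenvalue. We give a
short proof of their theorem that uses none of these tools. The mode is sought
as four cut-off Bloch modes plus a remainder whose decay rate is independent of
the perturbation. In these unknowns the perturbation is regular, and a Neumann
series reduces the problem to one scalar equation whose limit is linear. The
proof needs no reflection symmetry. It also identifies the bifurcated energy as
the only nearby pole of the continued resolvent.
\end{abstract}

\section{Introduction}

A standard way to trap waves at an interface starts from a periodic medium with
a Dirac point, that is, a linear crossing of two dispersion curves. Opposite
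perturbations on the two sides split the crossing. If the splitting produces a
spectral gap, an eigenvalue appears in that gap. This has been proved for slowly
varying domain walls \cite{FLW17,FLW16,DFW,DW} and for sharp interfaces
\cite{QLXZ}; see \cite{AQ,LLZ} for recent developments. The gap comes from the
spectral no-fold condition, which forbids the dispersion curves to return to the
Dirac energy at other quasi-momenta.

Fefferman, Lee-Thorp and Weinstein \cite{FLW16} conjectured that the trapped
state becomes metastable when this condition fails. Qiu and Zhang
\cite[Theorem 1.8]{QZ} treated the question for a sharp interface in a
two-dimensional waveguide. They proved that a resonance or an embedded eigenvalue
bifurcates from the Dirac point. Theirs is the only proof we know. It continues
the Green functions of the two perturbed media along contours that depend on the
perturbation, and forms a boundary integral operator on the interface. It then
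computes a singular limit of this operator, determines the kernel and index of
the limit, and applies the operator version of Rouch\'e's theorem. The proof given
here replaces all of these steps by one isomorphism for the \emph{unperturbed}
waveguide and a Neumann series. No result of \cite{QZ} is used.

Section 1.1 states the theorem and Section 1.2 explains the method and its
sources. Section 2 proves three elementary lemmas about periodic waveguides.
Section 3 constructs the four Bloch modes that we need, and Section 4 matches
them across the interface.

\subsection{Problem setup and main results}

Let $\Omega\subset\R^2$ be a connected open set with $C^2$ boundary, bounded in
the $x_2$-direction and invariant under translation by $\bm e_1=(1,0)$. Its cells
are $Y_j=\Omega\cap\{j<x_1<j+1\}$, and $Y=Y_0$. The refractive index
$n\in L^\infty(\Omega)$ is $\bm e_1$-periodic and bounded below by a positive
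constant. With the Neumann boundary condition, $\cL=-n^{-2}\Delta$ is
self-adjoint in $L^2(\Omega;n^2dx)$.

A function has \emph{quasi-momentum} $p\in\C$ if $u(x+\bm e_1)=e^{ip}u(x)$. A
nonzero solution of $\cL u=\lambda u$ with this property is a \emph{Bloch mode}.
For real $p$, the energies of the Bloch modes, counted with multiplicity, form
real-analytic branches $\mu_j(p)$. The modes can be chosen analytic in $p$ and
orthonormal in $L^2(Y;n^2dx)$ \cite[Chapter VII]{Kato}.

\begin{assumption}\label{a:band}
There are $\lambda_*,\alpha,\beta>0$ and $q_*\in(0,\pi)$ such that, for
$p\in[-\pi,\pi]$, the branches meet the level $\lambda_*$ exactly as follows:
\begin{enumerate}
\item at $p=0$, two branches, with slopes $\alpha,-\alpha$ and Bloch modes
$v_1,v_2$;
\item at each of $p=\pm q_*$, one branch, with slope $\pm\beta$ and Bloch mode
$v_\pm$.
\end{enumerate}
\end{assumption}

Thus $(0,\lambda_*)$ is a Dirac point, and the crossings at $\pm q_*$ violate the
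no-fold condition.

\begin{assumption}\label{a:pert}
The perturbed indices $n_\epsilon>0$ are periodic, and
$n_\epsilon^2=n^2+\epsilon m+\cO(\epsilon^2)$ in $L^\infty(\Omega)$, where
\[
t_*:=-\lambda_*\int_Y m\,v_2\overline{v_1}\,dx\neq0,\qquad
\int_Y m|v_1|^2dx=\int_Y m|v_2|^2dx=0 .
\]
\end{assumption}

\begin{remark}
These are the hypotheses of \cite{QZ}, less reflection symmetry and the
separation of bands away from the level $\lambda_*$. In the notation used there,
$v_1=v_{n_*}(\cdot;0)$, $v_2=v_{m_*}(\cdot;0)$ and
$m=2n\,\partial_\epsilon n_\epsilon|_{\epsilon=0}$, and $t_*$ is the same number.
The slopes come in opposite pairs because complex conjugation gives
$\mu_{m_*}(p)=\mu_{n_*}(-p)$. We have made two conventions of \cite{QZ} explicit.
The listed crossings of the level $\lambda_*$ are the only ones, as in Section 2.2
and Lemma 4.1 there. The Taylor expansion in $\epsilon$ is uniform in $x$, as in
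Section 3.2 there.
\end{remark}

Put $n_\star=n_{\pm\epsilon}$ on $\{\pm x_1>0\}$, and let
$\cL^\star_\epsilon=-n_\star^{-2}\Delta$ be the corresponding self-adjoint Neumann
operator. The joint structure is governed by
\begin{equation}\label{e:joint}
-\Delta u=\lambda n_\star^2u\ \text{ in }\Omega,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
Fix $c_0\in(0,1)$ and set
$\cI_\epsilon=\{\lambda\in\C:|\lambda-\lambda_*|<c_0|t_*\epsilon|\}$.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:band} and \ref{a:pert} there are $\epsilon_0,c>0$ with
the following property. For $0<|\epsilon|<\epsilon_0$, problem \eqref{e:joint} has
a solution $u^\star\neq0$ at an energy $\lambda^\star\in\cI_\epsilon$ with
$\Im\lambda^\star\le0$. It satisfies the radiation condition
\begin{equation}\label{e:rad}
u^\star(x)=b_\pm V_\pm(x)+\cO(e^{-c|\epsilon x_1|})\qquad(x_1\to\pm\infty).
\end{equation}
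Here $b_\pm\in\C$, and $V_\pm$ is the outgoing Bloch mode of the medium
$n_{\pm\epsilon}$ with quasi-momentum near $\pm q_*$, continued analytically to the
energy $\lambda^\star$. Moreover:
\begin{enumerate}
\item If $\Im\lambda^\star=0$, then $b_+=b_-=0$. So $u^\star$ is an exponentially
decaying interface mode, and $\lambda^\star$ is an embedded eigenvalue of
$\cL^\star_\epsilon$.
\item If $\Im\lambda^\star<0$, then $(b_+,b_-)\neq(0,0)$, and $u^\star$ is a
resonant mode with $\|u^\star\|_{L^2(\Omega)}=\infty$.
\item The resolvent $(\cL^\star_\epsilon-\lambda)^{-1}$, as a map from $L^2$
functions of bounded support to $H^1_\loc$, continues meromorphically from
$\cI_\epsilon\cap\{\Im\lambda>0\}$ to $\cI_\epsilon$. Its only pole is
$\lambda^\star$. This pole is simple, the range of its residue is spanned by
$u^\star$, and $\lambda^\star=\lambda_*+\cO(\epsilon^2)$.
\end{enumerate}
\end{theorem}

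\begin{remark}
Without part 3, this is Theorem 1.8 of \cite{QZ} together with the radiation
condition of Remark 1.9 there. Part 3 shows that $\lambda^\star$ is a resonance in
the usual sense. Remark \ref{r:coupling} relates $b_\pm$ to the coupling
coefficients of \cite{QZ}. Like the original theorem, this one does not decide
which of the two alternatives holds for a given waveguide.
\end{remark}

\subsection{Main idea of proof}

Take $\epsilon>0$ and write $\lambda=\lambda_*+\epsilon h$. The problem looks
singular because the solution has tails of length $1/\epsilon$. However, these
tails are Bloch modes, and only two are needed on each side: a slowly decaying
mode $U_\pm$ that comes from the Dirac point, and the outgoing mode $V_\pm$. With
cutoffs $\chi_\pm$ to the two ends of the waveguide, we look for
\begin{equation}\label{e:ansatz}
u=w+\chi_+(a_+U_++b_+V_+)+\chi_-(a_-U_-+b_-V_-),
\end{equation}
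where $w$ decays at a fixed exponential rate. The Bloch modes solve the equation
exactly on their own sides, so they contribute only source terms supported in
$|x_1|\le1$. On that set they are within $\cO(\epsilon)$ of unperturbed modes. The
equation for $(w,a_\pm,b_\pm)$ is therefore an $\cO(\epsilon)$ perturbation, in
operator norm, of an equation for the unperturbed waveguide. The latter has a
nonzero solution exactly when the limits of $U_+$ and $U_-$ agree. Their
difference is $(2h/t_*)v_2$, which has a simple zero at $h=0$. This zero persists
for small $\epsilon$.

The ingredients have a long history. Spaces of functions of the form
\eqref{e:ansatz} are the weighted spaces with detached asymptotics of Nazarov and
Plamenevsky \cite{NP}. Lemma \ref{l:iso} and its proof by a contour shift belong to
that theory; see also \cite{FJ,FJL}. Following eigenvalues into the essential
spectrum with parameter-dependent tails is the far-field/core method of Pogan and
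Scheel \cite{PS,AS}. Adding one unknown to make a problem invertible is the Grushin
method \cite{SZ}. The $2\times2$ matrix \eqref{e:dirac} is the usual effective Dirac
symbol, found in \cite{FLW17} and \cite[Section 3.2]{QZ}, and the zero at $h=0$ is
the Jackiw--Rebbi state \cite{JR}. When there is a gap, a scalar criterion for
interface modes is derived from boundary integral operators in \cite{LLZ}. Our
contribution is the observation that \eqref{e:ansatz} removes the singular limit
from the problem of \cite{QZ}.

\subsection{Notations}

We write $H^1=H^1(\Omega)$, and $H^{-1}$ for its antidual. The space $H^1_\loc$
consists of the functions that are $H^1$ on every bounded part of $\Omega$. Its
periodic elements form $H^1_\per$, which has the $H^1(Y)$ norm and antidual
$H^{-1}_\per$. All equations are meant weakly, through
\[
\langle-\Delta u,\varphi\rangle=\int_\Omega\nabla u\cdot\nabla\overline\varphi\,dx
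\qquad(\varphi\in H^1\text{ of bounded support}),
\]
so they include the Neumann condition. We abbreviate
\[
P_0=-\Delta-\lambda_*n^2,\qquad P=-\Delta-\lambda n_\star^2,\qquad
\cN=\operatorname{span}\{v_1,v_2,v_+,v_-\}.
\]
The space $\cN$ is four-dimensional, because $1,e^{iq_*},e^{-iq_*}$ are distinct
eigenvalues of the translation by $\bm e_1$. Fix a smooth function $\chi_+(x_1)$
that equals $0$ for $x_1\le-1$ and $1$ for $x_1\ge1$, and put $\chi_-=1-\chi_+$.

Replacing the family $n_\epsilon$ by $n_{-\epsilon}$ only changes the signs of $m$
and $t_*$. We may therefore assume from now on that $\epsilon>0$, and we write
\[
\lambda=\lambda_*+\epsilon h,\qquad h\in\cJ:=\{h\in\C:|h|\le c_0|t_*|\}.
\]
All $\cO(\epsilon)$ estimates are uniform in $h\in\cJ$. For functions they hold in
$H^1_\loc$ unless another space is named.

\section{Preliminaries}

\subsection{Floquet--Bloch theory near the Dirac energy}

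For $p\in\C$ let $A(p)=e^{-ipx_1}P_0e^{ipx_1}:H^1_\per\to H^{-1}_\per$, that is,
\begin{equation}\label{e:A}
\langle A(p)\phi,\psi\rangle=\int_Y
\Big((\nabla+ip\bm e_1)\phi\cdot(\nabla-ip\bm e_1)\overline\psi
-\lambda_*n^2\phi\overline\psi\Big)dx .
\end{equation}
This operator is polynomial in $p$ and Hermitian for real $p$. It is a compact
perturbation of $-\Delta+1$, hence Fredholm of index zero. By Assumption
\ref{a:band} it is invertible for $p\in[-\pi,\pi]\setminus\{0,\pm q_*\}$. Near the
three exceptional points we reduce it to a matrix.

\begin{lemma}\label{l:red}
Let $p_0\in\{0,\pm q_*\}$. Let $v_j$ be the one or two modes of Assumption
\ref{a:band} at $p_0$, and let $\sigma_j$ be their slopes. For $(p,W)$ near $(p_0,0)$
in $\C\times L^\infty_\per$ there are a matrix $M(p,W)$ and functions
$\phi_j(p,W)\in H^1_\per$, all analytic in $(p,W)$, such that
$\phi_j(p_0,0)=e^{-ip_0x_1}v_j$,
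\begin{equation}\label{e:M}
M_{ij}(p,W)=(p-p_0)\sigma_j\delta_{ij}-\int_YWv_j\overline{v_i}\,dx
+\cO\big(|p-p_0|^2+\|W\|_\infty^2\big),
\end{equation}
and $u=e^{ipx_1}\sum_jz_j\phi_j(p,W)$ solves $(P_0-W)u=0$ whenever $M(p,W)z=0$.
Moreover, $A(p)^{-1}$ has a simple pole at $p_0$.
\end{lemma}

\begin{proof}
The functions $\phi_j^0=e^{-ip_0x_1}v_j$ form a basis of $K=\ker A(p_0)$. Write the
form $A(p)-W$ in blocks with respect to $H^1_\per=K\oplus K^\perp$:
\[
A(p)-W=\begin{pmatrix}B_{00}&B_{01}\\B_{10}&B_{11}\end{pmatrix}.
\]
At $(p_0,0)$ the blocks $B_{00},B_{01},B_{10}$ vanish, since $A(p_0)$ is Hermitian.
The block $B_{11}$ is then injective and of index zero, so it is invertible at and
near $(p_0,0)$. Define
\[
M=B_{00}-B_{01}B_{11}^{-1}B_{10},\qquad
\phi_j=\phi_j^0-B_{11}^{-1}B_{10}\phi_j^0,
\]
with $M_{ij}=\langle M\phi_j^0,\phi_i^0\rangle$. Then $Mz=0$ implies
$(A(p)-W)\sum_jz_j\phi_j=0$.

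The term $B_{01}B_{11}^{-1}B_{10}$ is of second order. To expand $B_{00}$, let
$\psi_j(p)$ be the periodic part of the Bloch mode on the branch $\mu_j$ through
$v_j$. Differentiate $A(p)\psi_j(p)=(\mu_j(p)-\lambda_*)n^2\psi_j(p)$ at $p_0$ and
pair the result with $\phi_i^0$. This gives
\begin{equation}\label{e:slope}
\langle A'(p_0)\phi_j^0,\phi_i^0\rangle=\sigma_j\delta_{ij},
\end{equation}
and \eqref{e:M} follows. Since $\sigma_j\ne0$, the matrix $M(p,0)^{-1}$ has a simple
pole at $p_0$. So does $A(p)^{-1}$, because for $W=0$
\[
A(p)^{-1}=\begin{pmatrix}0&0\\0&B_{11}^{-1}\end{pmatrix}
+\begin{pmatrix}I\\-B_{11}^{-1}B_{10}\end{pmatrix}M^{-1}
\begin{pmatrix}I&-B_{01}B_{11}^{-1}\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Solvability for the unperturbed structure}

We use the following standard fact \cite{Ku,FJ}. The Floquet--Bloch transform and
its inverse,
\[
\hat u(p)=\sum_{j\in\Z}e^{-ip(x_1+j)}u(\cdot+j\bm e_1),\qquad
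u=\frac1{2\pi}\int_{-\pi}^\pi e^{ipx_1}\hat u(p)\,dp,
\]
identify $H^1$ with $L^2((-\pi,\pi);H^1_\per)$ and, by duality, $H^{-1}$ with
$L^2((-\pi,\pi);H^{-1}_\per)$. They turn $P_0$ into multiplication by $A(p)$.

By Lemma \ref{l:red} and compactness, there is $\delta>0$ such that $A(p)$ is
invertible on the rectangle $|\Re p|\le\pi$, $|\Im p|\le\delta$, except at $0$ and
$\pm q_*$. We fix this $\delta$, which does not depend on $\epsilon$, and define the
Hilbert spaces
\[
X=\{w:\cosh(\delta x_1)w\in H^1\},\qquad Z=\{f:\cosh(\delta x_1)f\in H^{-1}\}.
\]
The $L^2$ functions of bounded support are dense in $Z$.

\begin{lemma}\label{l:iso}
The map $(w,v)\mapsto P_0(w+\chi_+v)$ is an isomorphism from $X\times\cN$ onto $Z$.
\end{lemma}

\begin{proof}
The map is bounded, since $P_0(\chi_+v)$ is supported in $|x_1|\le1$. The transform
turns $e^{\pm\delta x_1}P_0e^{\mp\delta x_1}$ into multiplication by $A(p\pm i\delta)$,
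whose inverse is bounded uniformly in $p\in[-\pi,\pi]$. Hence
\begin{equation}\label{e:oneside}
P_0:e^{\mp\delta x_1}H^1\to e^{\mp\delta x_1}H^{-1}\quad\text{is an isomorphism.}
\end{equation}

\emph{Surjectivity.} By \eqref{e:oneside}, for $f\in Z$ the equation $P_0u=f$ has the
two solutions
\[
u_\pm=\frac1{2\pi}\int_{-\pi\pm i\delta}^{\pi\pm i\delta}
e^{ipx_1}A(p)^{-1}\hat f(p)\,dp\ \in\ e^{\mp\delta x_1}H^1 .
\]
We claim that $v:=u_--u_+$ lies in $\cN$. Since $v$ depends continuously on $f$ and
$\cN$ is finite-dimensional, we may assume that $f$ has bounded support. Then
$\hat f$ is entire. The integrand is the unique solution with quasi-momentum $p$ of
$P_0u=\sum_je^{-ipj}f(\cdot+j\bm e_1)$, so it is $2\pi$-periodic in $p$. The integrals
over the vertical sides of the rectangle therefore cancel, and
\[
v=i\sum_{p_0\in\{0,\pm q_*\}}e^{ip_0x_1}R_{p_0}\hat f(p_0),\qquad
R_{p_0}=\lim_{p\to p_0}(p-p_0)A(p)^{-1}.
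\]
As $A(p_0)R_{p_0}=0$, the claim follows. Now $w=\chi_+u_++\chi_-u_-$ belongs to $X$,
and $w+\chi_+v=u_-$ is mapped to $f$ by $P_0$.

\emph{Injectivity.} The function $w+\chi_+v$ lies in $e^{\delta x_1}H^1$. If $P_0$
annihilates it, then it vanishes by \eqref{e:oneside}. Hence
$v(\cdot+j\bm e_1)\to0$ in $H^1_\loc$, and so in $\cN$, as $j\to+\infty$. Translation
preserves the moduli of the coordinates of $v$ in the basis $v_1,v_2,v_+,v_-$.
Thus $v=0$, and then $w=0$.
\end{proof}

\subsection{Energy flux}

For $u\in H^1_\loc$, the flux through the cell $Y_j$ is
$F_j(u)=2\Im\int_{Y_j}\overline u\,\partial_1u\,dx$. By \eqref{e:A}, identity
\eqref{e:slope} at $p_0=\pm q_*$ says that
\begin{equation}\label{e:fluxv}
F_0(v_\pm)=\pm\beta .
\end{equation}

\begin{lemma}\label{l:flux}
Let $u\in H^1_\loc$ solve $-\Delta u=\lambda\rho u$, where $\rho\in L^\infty(\Omega)$ is
real. For integers $j<l$, let $\theta(x_1)$ be the continuous function that is $1$
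on $[j+1,l]$, is $0$ outside $[j,l+1]$, and is linear on the two remaining
intervals. Then
\[
F_j(u)-F_l(u)=2\Im\lambda\int_\Omega\theta\rho|u|^2dx .
\]
\end{lemma}

\begin{proof}
Testing with $\theta u$ gives
$\int\theta|\nabla u|^2+\int\theta'\,\overline u\,\partial_1u=\lambda\int\theta\rho|u|^2$.
Take imaginary parts.
\end{proof}

\section{Bloch modes of the perturbed structure}

Let $s=\sqrt{|t_*|^2-h^2}$, with the principal branch, and put
$c=\sqrt{1-c_0^2}\,|t_*|/(2\alpha)$. On $\cJ$ the function $s$ is analytic and
$\Re s/\alpha\ge2c$. Define
\begin{equation}\label{e:U0}
U_\pm^0=v_1+\frac{\pm h-is}{t_*}\,v_2,\qquad\text{so that}\qquad
U_+^0-U_-^0=\frac{2h}{t_*}\,v_2 .
\end{equation}

\begin{proposition}\label{p:modes}
For small $\epsilon$ and $h\in\cJ$, the equation $-\Delta u=\lambda n_{\pm\epsilon}^2u$
has Bloch modes $U_\pm$ and $V_\pm$, analytic in $h$, whose quasi-momenta
$\epsilon k_\pm$ and $q_\pm$ satisfy
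\begin{align*}
U_\pm&=U_\pm^0+\cO(\epsilon),& k_\pm&=\pm is/\alpha+\cO(\epsilon),\\
V_\pm&=v_\pm+\cO(\epsilon),& q_\pm&=\pm q_*+\cO(\epsilon).
\end{align*}
Moreover,
\begin{equation}\label{e:signs}
\pm\Im k_\pm\ge c,\qquad \pm F_0(V_\pm)>0,\qquad
\operatorname{sgn}(\pm\Im q_\pm)=\operatorname{sgn}(\Im\lambda).
\end{equation}
\end{proposition}

Thus $U_\pm$ decays as $x_1\to\pm\infty$. In the same direction, $V_\pm$ decays if
$\Im\lambda>0$, carries energy outward if $\Im\lambda=0$, and grows if
$\Im\lambda<0$.

\begin{proof}
The equation is $(P_0-W_\pm)u=0$, where
\[
W_\pm=\lambda n_{\pm\epsilon}^2-\lambda_*n^2
=\epsilon(hn^2\pm\lambda_*m)+\cO(\epsilon^2)\quad\text{in }L^\infty .
\]
Apply Lemma \ref{l:red} at $p_0=0$. By \eqref{e:M} and Assumption \ref{a:pert},
uniformly for bounded $k\in\C$,
\begin{equation}\label{e:dirac}
\frac1\epsilon M(\epsilon k,W_\pm)=
\begin{pmatrix}\alpha k-h&\pm t_*\\ \pm\overline{t_*}&-\alpha k-h\end{pmatrix}
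+\cO(\epsilon).
\end{equation}
The determinant is $-(\alpha^2k^2+s^2)+\cO(\epsilon)$. By Rouch\'e's theorem it has
exactly one zero $k_\pm$ in the disc $|k\mp is/\alpha|<c$. This zero is simple, hence
analytic in $h$. It satisfies $k_\pm=\pm is/\alpha+\cO(\epsilon)$ and
$\pm\Im k_\pm\ge c$. At $k=k_\pm$ the matrix is singular and $M_{12}\neq0$, so it has
the null vector
\[
\Big(1,-\frac{M_{11}}{M_{12}}\Big)=\Big(1,\frac{\pm h-is}{t_*}\Big)+\cO(\epsilon).
\]
Lemma \ref{l:red} turns this vector into the mode $U_\pm$.

At $p_0=\pm q_*$ the matrix $M$ is a scalar, and
$\partial_pM(\pm q_*,0)=\pm\beta\ne0$. The implicit function theorem gives a zero
$q_\pm=\pm q_*+\cO(\epsilon)$ of $M(\cdot,W_\pm)$, analytic in $h$, and Lemma
\ref{l:red} gives $V_\pm$. By \eqref{e:fluxv}, $F_0(V_\pm)=\pm\beta+\cO(\epsilon)$.
Finally, Lemma \ref{l:flux} with $j=0$ and $l=1$ reads
\begin{equation}\label{e:Imq}
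(1-e^{-2\Im q_\pm})F_0(V_\pm)
=2\Im\lambda\int_\Omega\theta n_{\pm\epsilon}^2|V_\pm|^2dx ,
\end{equation}
which proves the last relation in \eqref{e:signs}.
\end{proof}

\section{Bifurcation of the Dirac point}

Call $u$ \emph{outgoing} if it has the form \eqref{e:ansatz} with $w\in X$ and
$a_\pm,b_\pm\in\C$. We take $\epsilon$ so small that $c\epsilon<\delta$. By
\eqref{e:signs}, each outgoing function then satisfies
\begin{equation}\label{e:tail}
\|u-b_\pm V_\pm\|_{H^1(Y_{\pm j})}=\cO(e^{-c\epsilon j})\qquad(j\to+\infty).
\end{equation}
In particular, it lies in $H^1$ if $\Im\lambda>0$ or if $b_+=b_-=0$.

\subsection{Reduction to a scalar equation}

We solve the joint problem up to a multiple of the fixed source
$g=P_0(\chi_+v_2)\in Z$.

\begin{proposition}\label{p:match}
Let $\epsilon$ be small and $h\in\cJ$. For every $f\in Z$ and $a_-\in\C$ there is a
unique $\xi=(w,a_+,b_+,b_-,d)\in X\times\C^4$ such that the function
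\eqref{e:ansatz} satisfies
\begin{equation}\label{e:grushin}
Pu=f+d\,g .
\end{equation}
The vector $\xi$ is analytic in $h$, and is a bounded linear function of $(f,a_-)$.
For $f=0$ and $a_-=1$, denote $u$ and $d$ by $\Phi(h)$ and $D(h)$. Then
\begin{equation}\label{e:D}
D(h)=\frac{2h}{t_*}+\cO(\epsilon),\qquad
\Phi(h)=\chi_+U_+^0+\chi_-U_-^0+\cO(\epsilon).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{e:grushin} is $T_\epsilon(h)\xi=f-a_-P(\chi_-U_-)$, where
\[
T_\epsilon(h)\xi=Pw+a_+P(\chi_+U_+)+b_+P(\chi_+V_+)+b_-P(\chi_-V_-)-d\,g .
\]
The difference $P-P_0$ is multiplication by a function of size $\cO(\epsilon)$ in
$L^\infty$, so it has norm $\cO(\epsilon)$ from $X$ to $Z$. Next, $P(\chi_\pm U_\pm)$
and $P(\chi_\pm V_\pm)$ are supported in $|x_1|\le1$. Indeed, on either side of this
set each of $\chi_\pm U_\pm$, $\chi_\pm V_\pm$ is zero or an exact solution. These four
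sources are therefore analytic in $h$ with values in $Z$, and the local estimates of
Proposition \ref{p:modes} give
\[
P(\chi_\pm U_\pm)=P_0(\chi_\pm U_\pm^0)+\cO(\epsilon),\qquad
P(\chi_\pm V_\pm)=P_0(\chi_\pm v_\pm)+\cO(\epsilon)\qquad\text{in }Z.
\]
For $v\in\cN$ we have $P_0(\chi_-v)=-P_0(\chi_+v)$. Hence
$T_\epsilon(h)=T_0(h)+\cO(\epsilon)$ in operator norm, where
\[
T_0(h)\xi=P_0\big(w+\chi_+(a_+U_+^0+b_+v_+-b_-v_--d\,v_2)\big).
\]
The functions $U_+^0,v_+,v_-,v_2$ form a basis of $\cN$, so $T_0(h)$ is invertible by
Lemma \ref{l:iso}. Its inverse is continuous in $h$, hence bounded on $\cJ$. By a
Neumann series, $T_\epsilon(h)$ is invertible and
$T_\epsilon(h)^{-1}=T_0(h)^{-1}+\cO(\epsilon)$. The inverse is analytic in $h$ because
$T_\epsilon(h)$ is.

For $f=0$ and $a_-=1$, the right-hand side is $P_0(\chi_+U_-^0)+\cO(\epsilon)$ in $Z$.
By \eqref{e:U0}, $P_0(\chi_+U_-^0)=T_0(h)(0,1,0,0,2h/t_*)$. Thus
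$\xi=(0,1,0,0,2h/t_*)+\cO(\epsilon)$, which gives \eqref{e:D}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\emph{Step 1: existence.} On $\partial\cJ$ we have $|2h/t_*|=2c_0$. By \eqref{e:D} and
Rouch\'e's theorem, $D$ has exactly one zero $h^\star$ in $\cJ$. This zero is simple,
and $h^\star=\cO(\epsilon)$. Set
\[
\lambda^\star=\lambda_*+\epsilon h^\star=\lambda_*+\cO(\epsilon^2)\in\cI_\epsilon,\qquad
u^\star=\Phi(h^\star)=v_1-i\frac{|t_*|}{t_*}v_2+\cO(\epsilon).
\]
Then $u^\star$ is a nonzero outgoing solution of \eqref{e:joint}. The difference
$u^\star-b_\pm V_\pm$ solves the homogeneous Neumann problem in $\{\pm x_1>0\}$. The
local $H^2$ estimate and the embedding $H^2\subset L^\infty$ therefore turn
\eqref{e:tail} into the pointwise bound \eqref{e:rad}.

\medskip
\emph{Step 2: non-real energies.} Since $\cL_\epsilon^\star$ is self-adjoint,
$u^\star\in H^1$ forces $\lambda^\star$ to be real. This rules out
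$\Im\lambda^\star>0$. If $\Im\lambda^\star<0$, it shows that $b_+$ or $b_-$ is nonzero.
By \eqref{e:signs} and \eqref{e:tail}, $\|u^\star\|_{L^2(Y_j)}$ then grows
exponentially at the corresponding end. This proves part 2.

\medskip
\emph{Step 3: real energies.} Let $\lambda^\star$ be real. Then $q_\pm$ are real, and
\eqref{e:tail} gives $F_{\pm j}(u^\star)\to|b_\pm|^2F_0(V_\pm)$ as $j\to+\infty$. By
Lemma \ref{l:flux}, $F_j(u^\star)$ does not depend on $j$. Hence
\[
|b_+|^2F_0(V_+)=|b_-|^2F_0(V_-).
\]
Since $F_0(V_+)>0>F_0(V_-)$, we get $b_+=b_-=0$. So $u^\star$ decays exponentially and
$\lambda^\star$ is an eigenvalue.

To see that it is embedded, take any real $\lambda\in\cI_\epsilon$ and put
$u_N=\chi_+(x_1-2)\chi_-(x_1-N)V_+$. As $q_+$ is real, $\|u_N\|_{H^1}\to\infty$ while
$\|Pu_N\|_{H^{-1}}$ stays bounded. So $P:H^1\to H^{-1}$ has no bounded inverse. Since
$H^1$ is the form domain of $\cL^\star_\epsilon$, the whole interval
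$\cI_\epsilon\cap\R$ lies in the spectrum, and hence in the essential spectrum. This
proves part 1.

\medskip
\emph{Step 4: the resolvent.} For $f\in Z$ let $u_f(h)$ and $d_f(h)$ solve
\eqref{e:grushin} with $a_-=0$. For $h\neq h^\star$, the function
\[
\mathcal R(h)f=u_f(h)-\frac{d_f(h)}{D(h)}\,\Phi(h)
\]
is outgoing and satisfies $P\,\mathcal R(h)f=f$. When $\Im h>0$ it lies in $H^1$, so
$(\cL_\epsilon^\star-\lambda)^{-1}\psi=\mathcal R(h)(n_\star^2\psi)$ for every
$\psi\in L^2$ of bounded support. This formula is the meromorphic continuation. Its
only possible pole is a simple one at $h^\star$, where $\mathcal R(h)f$ has the residue
$-d_f(h^\star)u^\star/D'(h^\star)$. The bounded functional $f\mapsto d_f(h^\star)$ is not
zero, because $d_g=-1$. By density it is nonzero on some $L^2$ function of bounded
support. So the pole is present, which proves part 3. \qed

\begin{remark}\label{r:coupling}
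Suppose, as in \cite{QZ}, that $\Omega$ and $n_\epsilon$ are symmetric under
$x_1\mapsto-x_1$. Let $\Gamma=\Omega\cap\{x_1=0\}$, and let
$\tilde V(x)=V_+(-x_1,x_2)$, the Bloch mode with quasi-momentum $-q_+$. Up to
normalization, the coupling of $u^\star$ to the right-going mode is defined in
\cite[Remark 1.9]{QZ} as $\int_\Gamma\tilde V\partial_1u^\star\,dx_2$. We check that this
is a nonzero multiple of $b_+$; the left side is treated in the same way.

Put $[u,v]_j=\int_{Y_j}(v\,\partial_1u-u\,\partial_1v)\,dx$. Since $V_++\tilde V$ is even
in $x_1$, Green's formula gives
$[u^\star,V_++\tilde V]_j=2\int_\Gamma\tilde V\partial_1u^\star\,dx_2$ for all $j\ge0$. By
\eqref{e:Imq}, $\Im q_+=\cO(\epsilon^2)$ at $\lambda^\star$. So \eqref{e:tail} allows us to
replace $u^\star$ by $b_+V_+$ as $j\to+\infty$, and
\[
2\int_\Gamma\tilde V\,\partial_1u^\star\,dx_2=b_+[V_+,\tilde V]_0 .
\]
The reflection of $v_+$ is a unimodular multiple of $\overline{v_+}$. Hence
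\eqref{e:fluxv} gives $|[V_+,\tilde V]_0|=\beta+\cO(\epsilon)\ne0$.
\end{remark}

\end{document}
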